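\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\FO}{\mathrm{FO}}

\begin{document}
\title{A short proof of the $(m-2)$-variable convergence law for uniform attachment random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the uniform attachment random graph, each new vertex is joined to a uniformly random set of $m$ older vertices. Malyshkin and Zhukovskii proved that, in this model, the probability of every first-order sentence with at most $m-2$ variables converges. We give a short proof of their theorem, based on one first moment estimate and the compactness theorem. It also shows that the truth value of such a sentence almost surely stabilizes at its value on the infinite graph produced by the process.
\end{abstract}

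\maketitle

\section{Introduction}

The study of logical limit laws began with the theorem of Glebskii, Kogan, Liogon'kii and Talanov~\cite{Glebskii} and of Fagin~\cite{Fagin}: a first-order (FO) property holds either for almost all graphs on $[n]:=\{1,\ldots,n\}$ or for almost none of them. In sparser random graphs, the probability of an FO property may tend to a limit strictly between 0 and 1~\cite{Lynch}, or have no limit at all~\cite{Shelah}. This paper concerns the existence of such limits for a random graph that grows one vertex at a time.

An FO formula about graphs is built from the atomic formulas $x=y$ and $x\sim y$ (adjacency) by Boolean connectives and quantifiers over vertices; see~\cite{Libkin,Strange}. Let $\FO^{\gamma}$ be the set of such formulas that use at most $\gamma$ variable names, each of which may be quantified many times. A sequence of random graphs $\mathcal G_n$ obeys the {\it $\FO^{\gamma}$ convergence law} if $\lim_{n\to\infty}\Pr(\mathcal G_n\models\varphi)$ exists for all sentences $\varphi\in\FO^{\gamma}$.

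Fix $m\in\N=\{1,2,\ldots\}$. The {\it uniform attachment random graphs} $G_n=G_{n,m}$, $n\geq m$, are defined as follows. The graph $G_m$ is complete on $[m]$, and $G_{n+1}$ is obtained from $G_n$ by joining the new vertex $n+1$ to a uniformly random $m$-element subset of $[n]$, chosen independently of the past. We write $G_\infty=\bigcup_n G_n$ for the resulting graph on $\N$.

Malyshkin and Zhukovskii showed that this model violates the FO zero-one law when $m\geq2$~\cite{MZ20}, and that it obeys the $\FO^{m-2}$ convergence law~\cite{MZ22}. They later obtained the convergence law for all FO sentences in a variant with bounded degrees~\cite{MZ25}. A preprint of \"Ozdemir~\cite{Ozdemir} treats all FO sentences for a family of attachment multigraphs, including uniform attachment with independently chosen neighbors, by means of local weak limits and inhomogeneous Markov chains.

We give a short proof of the main theorem of~\cite{MZ22} in the following stronger form. A sentence needs at least one variable, so only $m\geq3$ has to be considered.

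\begin{theorem}
\label{main}
Let $m\geq3$ and let $\varphi\in\FO^{m-2}$ be a sentence. Almost surely, $\varphi$ has the same truth value on $G_n$ and on $G_\infty$ for all sufficiently large $n$. In particular, $\{G_{n,m}\}_{n\geq m}$ obeys the $\FO^{m-2}$ convergence law, and
$$
\lim_{n\to\infty}\Pr(G_n\models\varphi)=\Pr(G_\infty\models\varphi).
$$
\end{theorem}

The proof in~\cite{MZ22} bounds the maximum degree, estimates the number of short cycles from above and from below, and then builds a strategy for the pebble game on two finite graphs. That strategy keeps track of neighborhoods whose radii are halved in each round, which leads to a long case analysis. Here we first pass to infinite graphs. In these graphs, all edges outside $G_\infty$ have the form $\{x,f(x)\}$ for a single map $f$, and the whole strategy is to copy orbits of $f$. No radii have to be tracked, and neither the maximum degree nor the number of cycles has to be estimated.

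Several ingredients come from earlier work. Proving limit laws through infinite models of a limiting theory is a classical method~\cite{Fagin}; for models with tree and unicyclic components, see~\cite[Chapter 3]{Strange}. Infinite limits of attachment processes were studied in~\cite{Kleinberg}. Malyshkin~\cite{Mal}, working with preferential attachment, derived local structure from a first moment bound for subgraphs with several cycles, and then applied the game lemma of~\cite{MZ22}. The same bound for uniform attachment multigraphs is due to Bj\"orklund, Holmgren, Janson and Lo~\cite{BHJL}; we prove the version that we need. Finally, using the minimum degree to find a branch free of pebbles, which is the source of the number $m-2$, is an idea of~\cite{MZ22}.

Section~\ref{sec:main} reduces Theorem~\ref{main} to a probabilistic lemma and a deterministic one. They are proved in Sections~\ref{sec:prob} and~\ref{sec:det}. Section~\ref{sec:disc} contains two remarks that the proof does not use.

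\section{Proof of Theorem~\ref{main}}
\label{sec:main}

Subgraphs need not be induced. As in~\cite{Mal}, call a finite graph {\it rare} if it is connected, has minimum degree at least 2, and is not a cycle.

\begin{lemma}
\label{lem:prob}
Almost surely, all degrees in $G_\infty$ are infinite, and every rare graph has only finitely many copies in $G_\infty$.
\end{lemma}

Our only tool from logic is the compactness theorem (see, e.g.,~\cite{CK}): {\it if every finite subset of a set $S$ of FO sentences has a model, then $S$ has a model.}

A set $\Sigma$ of formulas in a finite tuple of free variables $\bar x$ is {\it finitely satisfiable} in a structure $A$ if each finite subset of $\Sigma$ is satisfied by some tuple from $A$. Call $A$ {\it saturated} (the usual term is weakly saturated) if every set that is finitely satisfiable in $A$ is satisfied by a single tuple from $A$.

It is standard that {\it the model in the compactness theorem can be chosen saturated}. Indeed, let $M$ be a model of $S$. For every $\Sigma$ that is finitely satisfiable in $M$, introduce a tuple $\bar c_\Sigma$ of new constants. By compactness, the sentences true in $M$ and all the sets $\Sigma(\bar c_\Sigma)$ have a common model $A$. In the original vocabulary, $A$ and $M$ satisfy the same sentences, so the same sets are finitely satisfiable in them. Hence $A$ is saturated once the new constants are forgotten.

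Now fix an outcome $G_m\subset G_{m+1}\subset\ldots$ of the process for which the conclusion of Lemma~\ref{lem:prob} holds. Add to the vocabulary of graphs a constant for every $v\in\N$. It denotes the vertex $v$ in $G_\infty$ and the vertex $\min\{v,n\}$ in $G_n$. Let $T$ be the set of all FO sentences in this vocabulary, with any number of variables, that hold on $G_\infty$ and on all but finitely many $G_n$.

\begin{lemma}
\label{lem:det}
Any two saturated models of $T$ satisfy the same sentences of $\FO^{m-2}$.
\end{lemma}

Let us deduce the theorem. Replacing $\varphi$ by its negation if necessary, assume that $G_\infty\models\varphi$ for the fixed outcome. Then $G_\infty$ is a model of $T\cup\{\varphi\}$. Suppose that $\varphi$ fails on infinitely many $G_n$. Then every finite subset of $T\cup\{\neg\varphi\}$ holds on one of these graphs. Therefore both $T\cup\{\varphi\}$ and $T\cup\{\neg\varphi\}$ have saturated models, contrary to Lemma~\ref{lem:det}.

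Thus the indicator of $\{G_n\models\varphi\}$ converges almost surely to the indicator of $\{G_\infty\models\varphi\}$. Bounded convergence completes the proof.\qed

\section{Proof of Lemma~\ref{lem:prob}}
\label{sec:prob}

For a fixed vertex $v$, the events $\{v\sim j\}$, $j>\max\{v,m\}$, are independent and have probabilities $m/(j-1)$. By the second Borel--Cantelli lemma, $v$ almost surely has infinite degree.

A vertex $j$ is adjacent to $d$ prescribed smaller vertices with probability at most $(2m/j)^d$. This is trivial for $j\leq m$, and for $j>m$ the probability is at most $(m/(j-1))^d$. Such events are independent for different $j$.

Let $F$ be a rare graph on $[s]$. For $t\in[s]$, let $d_t$ be the number of neighbors of $t$ that are smaller than $t$. Then $D_t:=d_t+\ldots+d_s$ counts the edges of $F$ that meet $U=\{t,\ldots,s\}$. Writing $e(U,[s]\setminus U)$ for the number of edges leaving $U$, we have
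$$
2D_t=\sum_{u\in U}\deg_F u+e(U,[s]\setminus U)>2|U|.
$$
The inequality is strict for $t>1$ because $F$ is connected, and for $t=1$ because $F$ has a vertex of degree at least 3. Hence $D_t\geq|U|+1\geq(1+1/s)(s-t+1)$. For positive integers $j_1<\ldots<j_s$ and $j_0:=1$, this gives
$$
\prod_{t=1}^s j_t^{d_t}
=\prod_{t=1}^s\left(\frac{j_t}{j_{t-1}}\right)^{D_t}
\geq\prod_{t=1}^s\left(\frac{j_t}{j_{t-1}}\right)^{(1+1/s)(s-t+1)}
=\prod_{t=1}^s j_t^{1+1/s}.
$$
So the expected number of increasing maps $t\mapsto j_t$ that send all edges of $F$ to edges of $G_\infty$ is at most
$$
\sum_{j_1<\ldots<j_s}\ \prod_{t=1}^s\left(\frac{2m}{j_t}\right)^{d_t}
\leq(2m)^{D_1}\Bigl(\sum_{j\geq1}j^{-1-1/s}\Bigr)^s<\infty.
$$
Every rare subgraph of $G_\infty$ with $s$ vertices arises in this way from one of the finitely many rare graphs on $[s]$. Therefore, almost surely, there are finitely many such subgraphs for every $s$.\qed

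\section{Proof of Lemma~\ref{lem:det}}
\label{sec:det}

\subsection{Constructions}

Let $A$ be a saturated model of $T$. It is a simple graph of minimum degree at least $m$, since this is true of $G_\infty$ and of all $G_n$ with $n>m$. The theory $T$ records all equalities, adjacencies and their negations between constants. So we may regard $G_\infty$ as the induced subgraph of $A$ on the set $\N$ of constants. Moreover,
\begin{itemize}
\item[$(*)$] if a finite graph $F$ has finitely many copies in $G_\infty$, then every copy of $F$ in $A$ lies in $G_\infty$.
\end{itemize}
Indeed, for some $N$, the sentence ``every copy of $F$ has all its vertices among $1,\ldots,N$'' belongs to $T$. In particular, all rare subgraphs of $A$ lie in $G_\infty$.

We define a map $f:V(A)\to V(A)$. First, in each connected component of $A$, we choose a subgraph called its {\it base} and define $f$ there.
\begin{itemize}
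\item In the component containing the connected graph $G_\infty$, the base is $G_\infty$, and $f$ is the identity on it.
\item In any other component that contains a cycle, the base is one such cycle, and $f$ rotates it by one step. We call it a {\it base cycle}.
\item In an acyclic component, the base is an infinite path $v_0v_1v_2\ldots$, and $f(v_i)=v_{i+1}$. Such a path exists since all degrees are at least 2.
\end{itemize}
The {\it height} of a vertex is its distance to the base of its component. For a vertex $x$ of positive height, let $f(x)$ be a neighbor of $x$ of smaller height.

The {\it orbit} of $x$ is the set $\{x,f(x),f^2(x),\ldots\}$. Every orbit reaches the base. Hence any two orbits in the same component meet, unless it is the component of $G_\infty$. Call $x$ {\it periodic} if $f^i(x)=x$ for some $i\geq1$. The periodic vertices are exactly those of $G_\infty$ and of the base cycles. A {\it child} of $v$ is a non-periodic vertex $u$ with $f(u)=v$.

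Let $L$ be the set of all $\ell$ such that $G_\infty$ has infinitely many cycles of length $\ell$. We do not need to determine $L$; it matters only that $L$ does not depend on $A$. We claim that the following properties hold.
\begin{itemize}
\item[${\sf Q1}$] The edges of $A$ that are not in $G_\infty$ are exactly the pairs $\{x,f(x)\}$, $x\notin\N$.
\item[${\sf Q2}$] Every vertex has at least $m-2$ children.
\item[${\sf Q3}$] There are at least $m$ base cycles of each length in $L$, no base cycles of other lengths, and at least $m$ acyclic components.
\end{itemize}

{\it Proof of ${\sf Q1}$.} All the listed pairs are edges. Suppose that $xy$ is an edge that is neither listed nor in $G_\infty$. Its component is not acyclic, since otherwise the orbits of $x$ and $y$ would meet and close a cycle with $xy$. Follow $f$ from $x$ and from $y$ until the base is reached. This gives paths $P_x$ and $P_y$, which may be trivial or may intersect. If the base is a cycle, let $K$ be that cycle. If the base is $G_\infty$, let $K=G_n$, where $n>m$ is so large that $K$ contains the last vertices of both paths.

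The union $F$ of $K$, $P_x$, $P_y$ and the edge $xy$ is finite and connected. The vertices of $K$ have degree at least 2 in $K$. Any other vertex $z$ of $F$ is adjacent in $F$ to $f(z)$ and to one more vertex, namely its predecessor on the path or the other end of $xy$. Finally, $F$ is not a cycle, because it contains a cycle of $K$ and also the edge $xy$, which is not in $K$. So $F$ is rare and does not lie in $G_\infty$, a contradiction.

\medskip
It follows that {\it every cycle of $A$ either lies in $G_\infty$ or is a base cycle}. Indeed, by ${\sf Q1}$, a vertex of positive height has only one neighbor that is not higher than itself, so it cannot be a highest vertex of a cycle. Thus all vertices of a cycle belong to a base, and bases are induced subgraphs by ${\sf Q1}$.

\medskip
{\it Proof of ${\sf Q2}$.} If $v\notin\N$, then, by ${\sf Q1}$, all neighbors of $v$ except $f(v)$ are mapped to $v$. There are at least $m-1$ of them, and at most one is periodic. If $v\in\N$, then $v$ has infinite degree, so it has $m$ distinct neighbors outside $[N]$ for every $N$. By saturation, it has $m$ distinct neighbors outside $\N$. They have height 1 and are children of $v$ by ${\sf Q1}$.

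\medskip
{\it Proof of ${\sf Q3}$.} By $(*)$, there are no base cycles of length $\ell\notin L$. If $\ell\in L$, then, for every $N$, there are $m$ distinct $\ell$-cycles, each starting at a vertex outside $[N]$. By saturation, there are $m$ distinct $\ell$-cycles, each starting at a vertex outside $\N$. These are base cycles.

In the component of $G_\infty$, passing to a child increases the height by 1, so all heights occur there by ${\sf Q2}$. All cycles of this component lie at height 0. Hence, for every $r\in\N$, any of its vertices $x_1,\ldots,x_m$ of heights $r,2r,\ldots,mr$ satisfy the FO formula
\begin{quote}
``$x_1,\ldots,x_m$ are at distance at least $r$ from each other and from all cycles of length at most $r$''.
\end{quote}
These formulas become stronger as $r$ grows, so by saturation one tuple satisfies all of them. Its entries lie in $m$ different acyclic components.

\subsection{The proof}
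\label{sec:game}

Let $A$ and $B$ be saturated models of $T$. Carry out the above construction in both, and denote both maps by $f$. For a tuple of vertices $\bar x$, let $\langle\bar x\rangle$ be the union of $\N$ and the orbits of the entries of $\bar x$. This set is closed under $f$.

Call a tuple $\bar x$ from $A$ and a tuple $\bar y$ from $B$ {\it similar} if there is a bijection $h:\langle\bar x\rangle\to\langle\bar y\rangle$ that fixes $\N$ pointwise, commutes with $f$, and sends $\bar x$ to $\bar y$. By ${\sf Q1}$, such an $h$ is an isomorphism of induced subgraphs. The empty tuples are similar, and so are corresponding subtuples of similar tuples. The next statement is the strategy for the pebble game.

\medskip
{\bf Claim.} {\it If $\bar x$ and $\bar y$ are similar and have at most $m-3$ entries, then for every vertex $x$ of $A$ there is a vertex $y$ of $B$ such that $(\bar x,x)$ and $(\bar y,y)$ are similar.}

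\medskip
Put $X=\langle\bar x\rangle$ and $Y=\langle\bar y\rangle$, and let $h:X\to Y$ be as above. The set $Y$ meets fewer than $m$ components of $B$.

Suppose first that the component of $x$ is disjoint from $X$. If it is acyclic, use ${\sf Q3}$ to pick $y$ in an acyclic component disjoint from $Y$. The orbits of $x$ and $y$ are infinite, so setting $h(f^i(x))=f^i(y)$ for all $i\geq0$ proves the claim. Otherwise the component has a base cycle $C$. By ${\sf Q3}$, some component of $B$ disjoint from $Y$ has a base cycle $C'$ of the same length. Add $V(C)$ to $X$ and $V(C')$ to $Y$, and extend $h$ by a bijection between these cycles that commutes with $f$.

We may now assume that the component of $x$ meets $X$. Then the orbit of $x$ meets $X$ too. Let $d\geq0$ be minimal such that $f^d(x)\in X$, and put $w_0=h(f^d(x))$.

An orbit contains at most one child of $w_0$: if $f^i(z)$ and $f^j(z)$ with $i<j$ are both mapped to $w_0$, then $f^j(z)$ is periodic. The vertices of $\N$ and of base cycles are not children. So $Y$ contains at most $m-3$ children of $w_0$, and ${\sf Q2}$ gives a child $w_1\notin Y$. For $i\geq1$, let $w_{i+1}$ be any child of $w_i$.

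Since $Y$ is closed under $f$, the vertex $w_i$ first reaches $Y$ after exactly $i$ applications of $f$. Hence $w_1,\ldots,w_d$ are distinct and lie outside $Y$. For the same reason, the vertices $f^{d-i}(x)$, $1\leq i\leq d$, are distinct and lie outside $X$. Put $y=w_d$ and set $h(f^{d-i}(x))=w_i$ for $1\leq i\leq d$. This is the required bijection $\langle\bar x,x\rangle\to\langle\bar y,y\rangle$, and the claim is proved.

\medskip
It remains to check, by induction on $\psi\in\FO^{m-2}$, that
$$
A\models\psi(\bar x)\quad\Longleftrightarrow\quad B\models\psi(\bar y)
$$
whenever similar tuples $\bar x$ and $\bar y$ are assigned to the free variables of $\psi$. For atomic formulas this holds because $h$ is an isomorphism. For Boolean connectives it follows by passing to subtuples. A formula $\exists z\,\chi$ in $\FO^{m-2}$ has at most $m-3$ free variables, since $z$ is not free in it. So the claim and the induction hypothesis turn a witness in $A$ into a witness in $B$, and the converse holds by symmetry. Universal quantifiers reduce to existential ones by negation. Taking the empty tuples, we obtain Lemma~\ref{lem:det}.\qed

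\section{Discussions}
\label{sec:disc}

It is remarked in~\cite{MZ22} that the convergence law also holds for sentences of quantifier depth at most $m-1$. The above proof gives Theorem~\ref{main} for these sentences as well. The claim handles the first $m-2$ nested quantifiers and leaves us with similar tuples $\bar x,\bar y$ of length $m-2$. For the last vertex $x$, only equalities and adjacencies with the entries of $\bar x$ have to be copied. If $x\in\langle\bar x\rangle$, take $y=h(x)$. Otherwise the only possible neighbor of $x$ in $\langle\bar x\rangle$ is $f(x)$. If $f(x)$ is an entry $x_i$, let $y$ be a child of $y_i$ outside $\langle\bar y\rangle$; it exists because the orbit of $y_i$ contains no child of $y_i$. In the remaining case, take $y$ in a component disjoint from $\langle\bar y\rangle$.

On the other hand, for $m\geq4$, the almost sure assertion of Theorem~\ref{main} fails for $\FO^{m-1}$. Call a vertex {\it red} if it lies on a triangle and {\it blue} otherwise. By reusing variables, the following sentence $\theta$ can be written in $\FO^{m-1}$:
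\begin{quote}
``whenever distinct blue vertices $x_1,\ldots,x_{m-2}$ have a common red neighbor, some further blue vertex has a common red neighbor with $x_1$''.
\end{quote}
By Lemma~\ref{lem:prob}, almost surely each red vertex of $G_\infty$ has infinitely many neighbors, only finitely many of which are red. So $G_\infty\models\theta$. Also, a sufficiently large vertex $n$ lies in no rare subgraph with at most 7 vertices. If such an $n$ is red in $G_n$, then in $G_n$ it has exactly $m-2$ blue neighbors, and none of them has another red neighbor. Hence $G_n\not\models\theta$. Given $G_n$, the vertex $n+1$ is red in $G_{n+1}$ with probability at least $|E(G_n)|/\binom n2\geq2/n$. By the conditional Borel--Cantelli lemma, $\theta$ almost surely fails on infinitely many $G_n$. This example does not contradict the conjecture of~\cite{MZ22} that $\Pr(G_n\models\varphi)$ converges for every FO sentence $\varphi$.

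\end{document}
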